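\documentclass[11pt,fleqn]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Positivity and index theory on contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

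\maketitle

\tableofcontents

\section{Introduction}

This paper gives a short proof of the theorem of P.\ Baum and E.\ van Erp \cite{BvE14} that computes the $K$-homology class of a Heisenberg-elliptic operator.
The proof consists of norm continuous homotopies of Fredholm operators, and the two decisive homotopies are straight lines.

Let $X$ be a closed co-orientable contact manifold, and let
\[ P\;\colon\; C^\infty(X,F^0)\to C^\infty(X,F^1) \]
be a Heisenberg-elliptic pseudodifferential operator of any order.
Its class in $KK^0(C(X),\CC)$ is given by the following formula.
\vskip 6pt
\noindent{\bf Theorem} (Baum--van Erp).
\begin{equation}\label{main}
[P]\;=\;[\sigma_0^{-1}\circ\sigma_H^+(P)]\cap[X^+]\;+\;[\sigma_0^{-1}\circ\sigma_H^-(P)]\cap[X^-]
\end{equation}
\vskip 6pt
The classes $[X^\pm]\in K_1(X)$ are those of the Spin$^c$ Dirac operators of the two co-orientations.
The operators $\sigma_H^\pm(P)$ are the two Fock space components of the principal Heisenberg symbol, and the bundle isomorphism $\sigma_0\colon F^0\to F^1$ is used to turn them into elements of $K^1(X)$.
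Theorem \ref{thm} is the full statement.

The difficulty is that the two sides of \eqref{main} belong to different pseudodifferential calculi, so their symbols cannot be compared directly.
We compare operators instead.
Write the Dirac operator of $X^+$ as $D=B+\Gamma\tau$, where $B$ differentiates along the contact hyperplanes, $\tau$ differentiates along the Reeb field, and $\Gamma$ is the parity of forms.
Put
\[ Q=(1+B^4+\tau^2)^{-1/4},\qquad G=\tfrac12(BQ+QB)+\Gamma Q\tau Q. \]
Then $G$ has order zero in the Heisenberg calculus, and a few lines of algebra give
\begin{equation}\label{key}
DG+GD\;=\;2BQB+2Q\tau^2Q+\text{a bounded operator}.
\end{equation}
The right side is bounded below, which forces $[D]=[G]$.
The symbol of $G$ shows that $[G]$ is the class of the Szeg\H{o} projection, and \eqref{main} follows by a rotation.

The proof in \cite{BvE14}, which builds on \cite{vE10a}, uses the parabolic tangent groupoid and its adiabatic groupoid, an analysis of the Connes--Thom isomorphism for the bundle of Heisenberg groups, and the Atiyah--Singer theorem in $K$-homology.
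M.\ Goffeng and A.\ Kuzmin \cite{GK22} extend that approach to Carnot manifolds.
A second route, due to C.\ Epstein and R.\ Melrose \cite{EM,Ep04} and followed in \cite{vE10b,GvE22,GvE26b}, reduces index problems in the Heisenberg calculus to the Toeplitz index theorem of L.\ Boutet de Monvel \cite{Bo79} or a generalization of it.
To reach \eqref{main} by this route one must know that the Szeg\H{o} projection and the Dirac operator have the same $K$-homology class.
For boundaries of strictly pseudoconvex domains this is in \cite{BDT89}.
For all contact manifolds it is the main theorem of A.\ Gorokhovsky and van Erp in \cite{GvE26a}, the work closest to ours.
They deform the Dirac symbol to the Szeg\H{o} symbol through a continuous field of Weyl algebras, as in \cite{ENN93}, and then prove that such a deformation between two calculi preserves the $K$-homology class.
R.\ Deeley, Goffeng, A.\ Masters and E.\ Rezaei \cite{DGMR26} prove a version for families using deformation groupoids.

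What is new here is the operator $G$ and the identity \eqref{key}, which take the place of these deformation arguments.
We use no groupoid, no deformation of algebras and no earlier index theorem.
The inputs are the basic properties of $K$-homology and of the Heisenberg calculus listed in section \ref{setting}.
The Thom isomorphism is used once, to show that $\sigma_0$ exists.

The other ingredients are borrowed.
The reduction in section \ref{computation} is the idea of Epstein and Melrose just mentioned.
Lemma \ref{positivity} is a form of the positivity principle of A.\ Connes and G.\ Skandalis \cite{CS84}, and its proof follows D.\ Kucerovsky \cite{Ku97}; see also \cite{vdD}.
The calculation \eqref{square} is classical and is also used in \cite{GvE26a}.
The projection at which our homotopies end, the Szeg\H{o} projection plus the identity on odd forms, occurs in Epstein's subelliptic boundary conditions \cite{Ep07}, where it is compared with a Calder\'on projector in the extended Heisenberg calculus.

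\section{The setting and the theorem}\label{setting}

\subsection{$K$-homology}\label{Khom}

We recall what is needed from \cite{BD82,Bl98,HR00}.
Vector bundles are hermitian and connections are unitary.
An {\em even cycle} on a closed manifold $X$ is a bounded Fredholm operator $L^2(X,E)\to L^2(X,E')$ that commutes with $C(X)$ modulo compact operators.
An {\em odd cycle} is a self-adjoint operator of this kind.
By polar decomposition, cycles determine classes in $K_j(X)=KK^j(C(X),\CC)$, $j=0,1$.
The class is unchanged by compact perturbations and norm continuous homotopies.
It is additive for direct sums and, in the even case, for products.
A cycle that is a bundle isomorphism has class zero.

A symmetric elliptic first order differential operator $D$ determines the odd cycle $\frac2\pi\arctan D$, whose class is denoted $[D]$.
For the Dirac operator of an odd dimensional Spin$^c$ manifold this is the fundamental class $[X]$.

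The cap product $K^1(X)\times K_1(X)\to K_0(X)$ is given by Toeplitz operators.
If $2\Pi-1$ is an odd cycle with $\Pi^2-\Pi$ compact, and $u\colon X\to GL(r,\CC)$ is continuous, then
\begin{equation}\label{cap}
[u]\cap[2\Pi-1]=[\Pi u+1-\Pi],
\end{equation}
where on the right $\Pi$ acts on $r$ copies of its Hilbert space.

A geometric $K$-cycle $(M,E,\varphi)$ has the analytic class $\mu(M,E,\varphi)=\varphi_*([E]\cap[M])$.
Let $X$ be an odd dimensional Spin$^c$ manifold, $u$ an automorphism of a vector bundle $W$ on $X$, and $\nu(u)$ the bundle on $X\times S^1$ obtained by clutching $W$ with $u$.
If $\varphi\colon X\times S^1\to X$ is the projection, then
\begin{equation}\label{clutch}
\mu(X\times S^1,\nu(u),\varphi)=[u]\cap[X].
\end{equation}
Indeed, $[\nu(u)]$ is the sum of $\varphi^*[W]$ and the external product of $[u]$ with a generator of $K^1(S^1)$.
The first term contributes zero because $S^1$ bounds.
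The second contributes $[u]\cap[X]$ up to a universal sign, and $S^1$ is oriented so that this sign is $+$.

\subsection{Contact manifolds}

From now on $X$ is a closed manifold of dimension $2n+1\ge3$ with contact form $\theta$, hyperplane bundle $H=\Ker\theta$ and Reeb field $T$.
We use the volume form $\theta(d\theta)^n$, which $T$ preserves.
Choose a complex structure $J$ on $H$ such that $d\theta(v,Jw)$ is an inner product.
If $Z_1,\dots,Z_n$ is a local orthonormal frame of $H^{1,0}\subset H\otimes\CC$, then
\[ [Z_l,\bar Z_m]\equiv-i\,\delta_{lm}T,\qquad [Z_l,Z_m]\equiv0\qquad\text{modulo } H\otimes\CC. \]

The splitting $TX\cong H^{1,0}\oplus\RR T$ defines the Spin$^c$ manifold $X^+$.
Its spinor bundle is $\Lambda=\bigoplus_k\Lambda^kH^{1,0}$, with a connection $\nabla$ induced from $H^{1,0}$.
Let $\Gamma=(-1)^k$ on $\Lambda^k$, and let $\varepsilon_l$ be exterior multiplication by $Z_l$.
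Up to a term of order zero, which does not affect its class, the Dirac operator of $X^+$ is $D=B+\Gamma\tau$, where
\[ B=\sqrt2\,(\bar\partial_H+\bar\partial_H^*),\qquad \bar\partial_H=\sum_l\varepsilon_l\nabla_{\bar Z_l},\qquad \tau=-i\nabla_T. \]
The operators $B$ and $\tau$ are symmetric, $\Gamma B=-B\Gamma$, and $\Gamma\tau=\tau\Gamma$.
The same construction applied to $(-\theta,-J)$ defines $X^-$.

\subsection{The Heisenberg calculus}\label{calculus}

The Fock bundles
\[ V^+=\bigoplus_{j\ge0}\Sym^jH^{1,0},\qquad V^-=\bigoplus_{j\ge0}\Sym^jH^{0,1} \]
are completed to Hilbert $C(X)$-modules.
Let $z_l$ denote multiplication by $Z_l$ on $V^+$, and $w_l$ multiplication by $\bar Z_l$ on $V^-$.
The inner products are such that $[z_l^*,z_m]=[w_l^*,w_m]=\delta_{lm}$.

We write $\Psi^m$, $m\in\ZZ$, for the Heisenberg pseudodifferential operators of order $m$ between sections of vector bundles \cite{Ta84,BG88,Ep04,Po08}.
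Three standard facts about them will be used.

\vskip 6pt\noindent{\bf (H1) Symbols.}
The operators in $\Psi^\bullet$ preserve smooth sections and form a filtered $*$-algebra.
Those of order zero are bounded on $L^2$, and those of negative order are compact.
The principal symbol of an operator $A\in\Psi^m$ from $E$ to $E'$ is a pair $\sigma_H(A)=(\sigma_H^+(A),\sigma_H^-(A))$ of fiberwise operators
\[ \sigma_H^\pm(A)\;\colon\;V^\pm\otimes E\to V^\pm\otimes E' \]
acting on smooth vectors, and bounded if $m\le0$.
It respects products and adjoints, and it vanishes exactly when $A\in\Psi^{m-1}$.
It determines the {\em equatorial symbol} of $A$, a homomorphism between the pullbacks of $E$ and $E'$ to the sphere bundle $S(H^*)$.
For a differential operator this is the restriction of the classical symbol of order $m$.
A bundle map has order $0$ and is its own symbol.
Derivatives along $H$ have order $1$, the derivative along $T$ has order $2$, and
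\begin{equation}\label{symbols}
\sigma_H(\nabla_{Z_l})=(z_l,-w_l^*),\quad \sigma_H(\nabla_{\bar Z_l})=(-z_l^*,w_l),\quad \sigma_H(-i\nabla_T)=(1,-1).
\end{equation}
An operator $A\in\Psi^m$ is {\em Heisenberg-elliptic} if $\sigma_H(A)$ has an inverse among the symbols of order $-m$.
It then has a parametrix in $\Psi^{-m}$.

\vskip 6pt\noindent{\bf (H2) Powers} (\cite[section 5.3]{Po08}, \cite{DH20}){\bf .}
Let $L\ge1$ be a symmetric differential operator of even Heisenberg order $m>0$.
Assume the Rockland condition: $\sigma_H^\pm(L)$ are injective on smooth vectors, and the equatorial symbol is invertible.
Then $L$ is Heisenberg-elliptic, and for $ms\in\ZZ$ the power $L^s$ lies in $\Psi^{ms}$ and has symbol $\sigma_H(L)^s$.

\vskip 6pt\noindent{\bf (H3) Norm closures} (\cite{Ep04,vE10a,vE10c,Ew23}){\bf .}
Let $\Sy(E)$ be the closure of the order zero symbols in $\LL(V^+\otimes E)\oplus\LL(V^-\otimes E)$, and let $\II(E)=\KK(V^+\otimes E)\oplus\KK(V^-\otimes E)$.
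The principal and equatorial symbols extend to exact sequences of $C^*$-algebras
\begin{align}
&0\to\KK(L^2(X,E))\to\overline{\Psi^0}\to\Sy(E)\to0,\label{seq1}\\
&0\to\II(E)\to\Sy(E)\to C(S(H^*),\End E)\to0.\label{seq2}
\end{align}
Symbols from $E$ to $E'$ form a corner $\Sy(E,E')$ of $\Sy(E\oplus E')$.
\vskip 6pt

Functions on $X$ commute with all symbols.
So by \eqref{seq1}, any operator whose symbol is an invertible element $a\in\Sy(E,E')$ is an even cycle, and its class $\Op_0(a)\in K_0(X)$ depends only on the homotopy class of $a$.
In the same way a self-adjoint invertible $a\in\Sy(E)$ has a class $\Op_1(a)\in K_1(X)$.

\subsection{The theorem}\label{statement}

Let $P\in\Psi^d$ be a Heisenberg-elliptic operator from $F^0$ to $F^1$.
Let $\Delta_H=\nabla_H^*\nabla_H$ be the sublaplacian of a connection on $F^0$, where $\nabla_H$ is the restriction of the connection to $H$.
By \eqref{symbols} its symbol is the scalar $2j+n$ on $\Sym^j$, and its equatorial symbol is $1$.
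Hence
\[ P_0=P(1+\Delta_H)^{-d/2} \]
is Heisenberg-elliptic of order zero and has the same equatorial symbol $e$ as $P$.
We set $[P]=[P_0]$.
The normalization $P(1+P^*P)^{-1/2}$ used in \cite{BvE14} gives the same class, as we check in section \ref{normalization}.

Let $\sigma_0\colon F^0\to F^1$ be a bundle isomorphism whose pullback to $S(H^*)$ is homotopic to $e$ through isomorphisms.
Paths of invertible elements lift through surjections of unital $C^*$-algebras, with any given invertible starting point.
So by \eqref{seq2}, a homotopy from $\sigma_0^{-1}e$ to $1$ lifts to a path of invertible elements of $\Sy(F^0)$ from $\sigma_0^{-1}\sigma_H(P_0)$ to an element
\[ c=(c^+,c^-)\in1+\II(F^0). \]
Let $W^\pm\subset V^\pm\otimes F^0$ be the sum of the bundles $\Sym^j\otimes F^0$ with $j\le N$, and let $u^\pm$ be the compression of $c^\pm$ to $W^\pm$.
Since $c^\pm-1$ is compact, $u^\pm\oplus1$ converges to $c^\pm$ in norm as $N\to\infty$.
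So for large $N$, $u^\pm$ is an automorphism of $W^\pm$ whose class in $K^1(X)$ is independent of $N$.

\begin{definition}\label{classes}
For large $N$, put $[\sigma_0^{-1}\circ\sigma_H^\pm(P)]=[u^\pm]\in K^1(X)$ and $E^\pm=\nu(u^\pm)$.
\end{definition}

\begin{remark}
If $e$ equals the pullback of $\sigma_0$, the path can be taken constant.
Then $u^\pm$ is the compression of $\sigma_0^{-1}\circ\sigma_H^\pm(P)$ itself, up to the positive factors $(2j+n)^{-d/2}$.
In general the symbol is deformed first, as it is in \cite[section 6]{BvE14}.
This step cannot be omitted, since compressions of an invertible operator need not be invertible.
\end{remark}

\begin{theorem}\label{thm}
Let $P\colon C^\infty(X,F^0)\to C^\infty(X,F^1)$ be a Heisenberg-elliptic operator on a closed co-orientable contact manifold.
\begin{enumerate}
\item[(a)] An isomorphism $\sigma_0$ as above exists, possibly after adding to $P_0$ the identity operator of a trivial bundle.
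\item[(b)] For every choice of $\sigma_0$, of the homotopy and of its lift,
\[ [P]=[\sigma_0^{-1}\circ\sigma_H^+(P)]\cap[X^+]+[\sigma_0^{-1}\circ\sigma_H^-(P)]\cap[X^-] \]
in $KK^0(C(X),\CC)$. Equivalently, with $\varphi$ the projection to $X$,
\[ [P]=\mu(X^+\times S^1\sqcup X^-\times S^1,\;E^+\sqcup E^-,\;\varphi). \]
\end{enumerate}
\end{theorem}

The stabilization in (a) does not change $[P]$, and it is also made in \cite{BvE14}.

\begin{example}
Let $P=\Delta_H+i\gamma T$ be Heisenberg-elliptic, with $\gamma$ a matrix valued function.
Then $e=\sigma_0=1$, and by \eqref{symbols} the two classes in Definition \ref{classes} are
\[ \sum_{j\le N}\,[\Sym^jH^{1,0}]\cup[2j+n-\gamma],\qquad \sum_{j\le N}\,[\Sym^jH^{0,1}]\cup[2j+n+\gamma]. \]
These are the classes found in \cite{BvE14}.
\end{example}

\section{Outline of the proof}

Let $s_+\in\II(\CC)$ be the pair consisting of the projection of $V^+$ onto $\Sym^0=\CC$ and the zero operator on $V^-$.
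Define $s_-$ by exchanging the roles of $V^+$ and $V^-$.
These are the symbols of the Szeg\H{o} projections of the two co-orientations.

\vskip 6pt\noindent{\bf Step 1.}
In section \ref{dirac} we prove that
\[ [X^\pm]=\Op_1(2s_\pm-1). \]
One straight line joins $\frac2\pi\arctan D$ to $G$, and a second joins $\sigma_H(G)$ to $2s_+-\Gamma$.

\vskip 6pt\noindent{\bf Step 2.}
In section \ref{formula} we rotate $W^\pm$ into the range of $s_\pm$.
This writes $[P]$ as a sum of two classes of the form \eqref{cap}, and proves (b).

\vskip 6pt\noindent{\bf Step 3.}
In section \ref{equator} we deduce (a) from the Thom isomorphism.

\section{The Dirac class as a Heisenberg symbol}\label{dirac}

\subsection{Positivity}

\begin{lemma}\label{positivity}
Let $G$ be an odd cycle on $L^2(X,\Lambda)$ that preserves smooth sections.
Suppose there is a constant $C$ such that
\[ \ang{(DG+GD)v,v}\ge-C\|v\|^2 \]
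for all smooth $v$. Then $[G]=[D]$ in $K_1(X)$.
\end{lemma}

\begin{proof}
Put $A=DG+GD$ and $R_\lambda=(D^2+\lambda^2)^{-1}$ for $\lambda\ge1$.
Since $D$ is elliptic, $R_\lambda$ is compact and preserves smooth sections.
On smooth sections we have
\[ DR_\lambda G+GDR_\lambda=R_\lambda(DAD+\lambda^2A)R_\lambda\ge-CR_\lambda(D^2+\lambda^2)R_\lambda=-CR_\lambda. \]
The operators at the two ends are bounded, so the inequality between them holds on $L^2$.
By the spectral theorem,
\[ \Phi:=\frac2\pi\arctan D=\frac2\pi\int_1^\infty DR_\lambda\,d\lambda \]
with strong convergence.
The integral $\int_1^\infty R_\lambda\,d\lambda$ converges in norm, so it is compact.
Therefore $\Phi G+G\Phi\ge0$ in the Calkin algebra.
There we also have $\Phi^2=1$, and hence
\[ \big((1-t)\Phi+tG\big)^2\ge(1-t)^2+t^2G^2,\qquad 0\le t\le1. \]
The right side is invertible in the Calkin algebra.
So $(1-t)\Phi+tG$ is a path of odd cycles.
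\end{proof}

\subsection{The Reeb derivative}

Although $\tau$ has order two, a commutator with $\tau$ does not raise the order.

\begin{lemma}\label{reeb}
If $A\in\Psi^m$ acts on sections of $\Lambda$, then $[\tau,A]\in\Psi^m$.
\end{lemma}

\begin{proof}
The kernel of $[\tau,A]$ is smooth off the diagonal, so the question is local.
Take Darboux coordinates $(x,y,t)$ with $\theta=dt+\sum x_l\,dy_l$, and dual coordinates $(\xi,\eta,\lambda)$.
Then $T=\partial_t$, and $H$ is spanned by the fields $\partial_{x_l}$ and $\partial_{y_l}-x_l\partial_t$.
In a local frame of $\Lambda$, the difference between $\tau$ and $-i\partial_t$ is a bundle map, so it suffices to treat $[\partial_t,A]$.

By the definition of the calculus \cite{BG88}, $A$ is, modulo a smoothing operator, the Kohn--Nirenberg quantization of a function
\[ p(x,y,t;\,\xi,\,\eta-\lambda x,\,\lambda),\qquad p\sim p_m+p_{m-1}+\cdots. \]
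Here $p_k$ is homogeneous of degree $k$ in its last three arguments, with weights $1,1,2$, and the expansion may be differentiated.
The substitution $\eta-\lambda x$ does not involve $t$.
So $[\partial_t,A]$ is obtained in the same way from $\partial_tp$, which has an expansion of the same form and the same order.
\end{proof}

\subsection{The anticommutator}

Let $b=\sigma_H(B)$. By \eqref{symbols},
\[ b^+=-\sqrt2\sum_l(\varepsilon_lz_l^*+\varepsilon_l^*z_l),\qquad b^-=\sqrt2\sum_l(\varepsilon_lw_l+\varepsilon_l^*w_l^*). \]
The commutation relations for $z_l,w_l$ and the anticommutation relations for $\varepsilon_l$ give, on $\Sym^j\otimes\Lambda^k$,
\begin{equation}\label{square}
\begin{aligned}
(b^+)^2&=2\sum_l(z_lz_l^*+\varepsilon_l\varepsilon_l^*)=2(j+k),\\
(b^-)^2&=2\sum_l(w_lw_l^*+\varepsilon_l^*\varepsilon_l)=2(j+n-k).
\end{aligned}
\end{equation}
In particular $\Ker b^+=\Sym^0\otimes\Lambda^0$, and $b^2\ge2$ on the orthogonal complement of $\Ker b$.

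The differential operator $1+B^4+\tau^2$ has Heisenberg order four.
Its principal symbol is $b^4+1$, the term $1$ coming from $\tau^2$, and its equatorial symbol is $1$.
So (H2) gives
\[ Q=(1+B^4+\tau^2)^{-1/4}\in\Psi^{-1},\qquad q:=\sigma_H(Q)=(b^4+1)^{-1/4}. \]
The operator $Q$ is positive and commutes with $\Gamma$, and $q$ commutes with $b$.
Define self-adjoint operators in $\Psi^0$ by
\[ G=G_1+\Gamma G_2,\qquad G_1=\tfrac12(BQ+QB),\qquad G_2=Q\tau Q. \]

\begin{proposition}\label{anti}
The operator $DG+GD-2BQB-2Q\tau^2Q$ lies in $\Psi^0$.
Consequently $DG+GD$ is bounded below on smooth sections.
\end{proposition}

\begin{proof}
Since $\Gamma$ anticommutes with $B$ and $G_1$, and commutes with $\tau$ and $G_2$,
\[ DG+GD=(BG_1+G_1B)+(\tau G_2+G_2\tau)+\Gamma[G_2,B]+\Gamma[\tau,G_1]. \]
The first two terms are
\begin{align*}
BG_1+G_1B&=2BQB+\tfrac12[B,[B,Q]],\\
\tau G_2+G_2\tau&=2Q\tau^2Q+[\tau,Q]\tau Q-Q\tau[\tau,Q].
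\end{align*}
The symbols $q$ and $\pm q^2$ of $Q$ and $G_2$ commute with $b$, so $[B,Q]\in\Psi^{-1}$ and $[G_2,B]\in\Psi^0$.
By Lemma \ref{reeb}, $[\tau,Q]\in\Psi^{-1}$ and $[\tau,G_1]\in\Psi^0$.
Since $B$, $\tau$, $Q$ have orders $1$, $2$, $-1$, every term above that contains a commutator lies in $\Psi^0$.
Finally, $\ang{BQBv,v}=\ang{QBv,Bv}\ge0$ and $\ang{Q\tau^2Qv,v}=\|\tau Qv\|^2\ge0$.
\end{proof}

\subsection{The fundamental cycles}

\begin{theorem}\label{szego}
In $K_1(X)$ we have $[X^\pm]=\Op_1(2s_\pm-1)$.
\end{theorem}

\begin{proof}
Replacing $(\theta,J)$ by $(-\theta,-J)$ leaves the calculus unchanged and exchanges $X^+$ with $X^-$ and $s_+$ with $s_-$.
So it suffices to treat $X^+$.

Regard $s_+$ as an element of $\Sy(\Lambda)$ by means of the inclusion $\CC=\Lambda^0\subset\Lambda$.
It is then the projection onto $\Ker b^+$.
On $V^\pm\otimes\Lambda$ the symbol of $G$ is $bq\pm\Gamma q^2$.
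We claim that the self-adjoint symbols
\[ g_t=(1-t)\,\sigma_H(G)+t\,(2s_+-\Gamma),\qquad 0\le t\le1, \]
are invertible.
They preserve $\Ker b^\pm$ and its orthogonal complement.
On the kernels $q=1$, so $g_t=1$ on $\Ker b^+$ and $g_t=-\Gamma$ on $\Ker b^-$.
On the complements $s_+=0$, so
\[ g_t=(1-t)\,bq+\Gamma\big(\pm(1-t)q^2-t\big). \]
These two summands are self-adjoint and anticommute.
As $b^2\ge2$ there, we get
\[ g_t^2\ge(1-t)^2\,b^2(b^4+1)^{-1/2}\ge\tfrac2{\sqrt5}(1-t)^2. \]
This proves the claim for $t<1$, and $g_1^2=1$.

In particular $G$ is an odd cycle.
By Lemma \ref{positivity} and Proposition \ref{anti},
\[ [X^+]=[D]=[G]=\Op_1(g_0)=\Op_1(g_1). \]
Finally, $g_1$ is the direct sum of $2s_+-1$ on $\Lambda^0$ and the bundle automorphism $-\Gamma$ of $\bigoplus_{k>0}\Lambda^k$, which has class zero.
\end{proof}

\section{From the symbol to the $K$-cycle}\label{computation}

\subsection{The formula}\label{formula}

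\begin{proof}[Proof of Theorem \ref{thm}(b)]
We use the notation of section \ref{statement}.
The bundle isomorphism $\sigma_0$ has class zero, and $\sigma_0^{-1}\sigma_H(P_0)$ is homotopic to $c$.
For large $N$ the segment from $c$ to $(u^+\oplus1,u^-\oplus1)$ consists of invertible elements of $1+\II(F^0)$.
Since $\Op_0$ takes products to sums,
\[ [P]=\Op_0(u^+\oplus1,\,1)+\Op_0(1,\,u^-\oplus1). \]

Consider the first term, and write $W=W^+$, $u=u^+$.
The bundle $V^+\otimes(F^0\oplus W)$ contains two orthogonal copies of $W$, namely
\[ W\subset V^+\otimes F^0\qquad\text{and}\qquad\Sym^0\otimes W\subset V^+\otimes W. \]
Let $\rho_t$ act on their sum $W\otimes\CC^2$ by rotation of $\CC^2$ through the angle $t$.
Let it act as the identity on the orthogonal complement and on $V^-\otimes(F^0\oplus W)$.
This is a path of unitaries in $1+\II(F^0\oplus W)\subset\Sy(F^0\oplus W)$.
Conjugation by $\rho_t$, $0\le t\le\pi/2$, deforms
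\[ (u\oplus1,\,1)\oplus1_W\qquad\text{into}\qquad 1_{F^0}\oplus\big(s_+\otimes u+(1-s_+)\otimes1_W\big). \]
After adding a complementary bundle to $W$, and extending $u$ by the identity, we may apply \eqref{cap} with $\Pi$ a self-adjoint operator with symbol $s_+$.
Together with Theorem \ref{szego} this gives
\[ \Op_0(u^+\oplus1,\,1)=[u^+]\cap\Op_1(2s_+-1)=[u^+]\cap[X^+]. \]
The same argument on $V^-$ shows that the second term is $[u^-]\cap[X^-]$.
This is the first formula in (b), and \eqref{clutch} converts it into the second.
\end{proof}

\subsection{The equatorial symbol}\label{equator}

We use two facts from topological $K$-theory \cite{Ka78,At68}.
First, $K^0(H^*)$ consists of triples $(E,E',f)$, where $E,E'$ are bundles on $X$ and $f$ is an isomorphism of their pullbacks to $S(H^*)$, modulo isomorphism, homotopy and addition of triples $(E,E,1)$.
A triple is zero if and only if $f\oplus1_{\CC^r}$ extends to an isomorphism over the unit ball bundle for some $r$.
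Second, by the Thom isomorphism, $K^0(H^*)$ is generated as a $K^0(X)$-module by the triple $\beta$ given by Clifford multiplication $\Lambda^{\rm even}\to\Lambda^{\rm odd}$, that is, by the equatorial symbol of $B$.

\begin{proof}[Proof of Theorem \ref{thm}(a)]
Given a triple $(E,E',f)$, choose $a\in\Sy(E,E')$ with equatorial symbol $f$.
By \eqref{seq2}, the operator $a^+\colon V^+\otimes E\to V^+\otimes E'$ is invertible modulo compact operators of Hilbert $C(X)$-modules, and is determined by $f$ up to such operators.
Its index in $K^0(X)$ is additive, is homotopy invariant, vanishes on $(E,E,1)$, and respects tensor products with bundles on $X$.
So it defines a $K^0(X)$-linear map
\[ \Ind\;\colon\;K^0(H^*)\to K^0(X). \]
For $\beta$ we may take $a=bq$, restricted to even forms.
By \eqref{square}, $a^+$ is then surjective and its kernel is the trivial line bundle $\Sym^0\otimes\Lambda^0$.
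Thus $\Ind\beta=1$, and since $\beta$ generates, $\Ind$ is injective.

For $(F^0,F^1,e)$ we may take $a=\sigma_H(P_0)$, which is invertible.
So this triple has index zero, and is therefore zero.
Hence some $e\oplus1_{\CC^r}$ extends to an isomorphism over the ball bundle.
Let $\sigma_0$ be the restriction of this extension to the zero section.
Radial contraction is a homotopy from $e\oplus1_{\CC^r}$ to the pullback of $\sigma_0$.
\end{proof}

\begin{remark}
Suppose that a compact Lie group acts on $X$, $F^0$ and $F^1$, preserving the co-oriented contact structure and commuting with $P$.
Choose $\theta$, $J$, the metrics and the connections to be invariant.
Then $D$, $G$, $s_\pm$ and the two straight lines are invariant.
Lifts through \eqref{seq1} and \eqref{seq2} can be chosen invariant, because averaging shows that the quotient maps are surjective on invariant elements.
The compressions and rotations are then invariant too, and the Thom isomorphism holds equivariantly \cite{At68}.
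So the same proof gives Theorem \ref{thm} in equivariant $K$-homology, with a representation in place of $\CC^r$.
\end{remark}

\subsection{The two normalizations}\label{normalization}

It remains to check that our definition of $[P]$ agrees with that of \cite{BvE14}.
For $d=0$ use the path $P(1+tP^*P)^{-1/2}$.
For $d>0$ we give an argument that does not assume that $(1+P^*P)^{-1/2}$ belongs to the calculus.

\begin{lemma}
If $P$ is Heisenberg-elliptic of order $d>0$, then $P(1+P^*P)^{-1/2}$ is an even cycle homotopic to $P_0$.
\end{lemma}

\begin{proof}
The operators $L_0=(1+\Delta_H)^d$ and $L_1=1+P^*P$ are Heisenberg-elliptic of order $2d$, and $L_i\ge1$.
Since they have parametrices, they are essentially self-adjoint and their inverses lie in $\Psi^{-2d}$.
For $f\in C^\infty(X)$ and $\zeta\in\CC$ put
\[ \Omega(\zeta)=L_0^\zeta L_1^{-\zeta},\qquad \Omega(\zeta)^{-1}=L_1^\zeta L_0^{-\zeta},\qquad f_i(\zeta)=L_i^\zeta fL_i^{-\zeta}. \]
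For $\zeta\in\ZZ$ these operators lie in $\Psi^0$, and imaginary powers of $L_i$ are unitary.
By the three lines theorem they are entire functions with values in the bounded operators, and are bounded on vertical strips.
For imaginary $\zeta$ the operator
\[ f_i(\zeta+1)-f_i(\zeta)=L_i^\zeta\,[L_i,f]L_i^{-1}\,L_i^{-\zeta} \]
is compact, because $[L_i,f]L_i^{-1}\in\Psi^{-1}$.
So the image of $f_i$ in the Calkin algebra is periodic, hence bounded, hence constant and equal to $f$.
As $\Omega f_1=f_0\Omega$, the invertible operators $\Omega(\zeta)$ commute with $C(X)$ modulo compact operators.
Thus $P_0\Omega(t)$, $0\le t\le\frac12$, is a path of even cycles from $P_0$ to $P(1+P^*P)^{-1/2}$.
\end{proof}

\end{document}
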